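\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\LL{\mathbb L}
\newcommand\om{\langle\omega\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity of discrete parabolic actions]{Sharp splitting and local rigidity for discrete parabolic actions on $SL(2,\R)^k/\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Z^k$ actions by lattices in the upper unipotent subgroup on $SL(2,\R)^k/\Gamma$, where $k\ge2$ and $\Gamma$ is irreducible and cocompact. We construct a splitting in cohomology whose transfer function is tame, uniformly in the acting lattice. For rectangular lattices the error term is tame if $k\ge3$; if $k=2$ it costs $2r+O(1)$ derivatives, and this is optimal. We then prove that a small perturbation of the action is smoothly conjugate to a unipotent action if and only if it has zero drift in the universal cover. Transversal local rigidity follows. This proves a conjecture of Damjanovi\'c and Tanis, after a correction to its statement which we show to be necessary.
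\end{abstract}
\maketitle

\section{Introduction}

Flaminio and Forni \cite{FF} solved the cohomological equation of the horocycle flow with \emph{tame} estimates, that is, with a loss of derivatives independent of the regularity. From this Mieczkowski \cite{M} derived cocycle rigidity for the unipotent $\R^2$ action on irreducible quotients of $SL(2,\R)\times SL(2,\R)$. That action is not locally rigid, because a unipotent matrix can be deformed into a hyperbolic or an elliptic one. The appropriate notion is \emph{transversal local rigidity}: the action belongs to a finite dimensional family, and each small perturbation of the family contains a smooth conjugate of the action. For continuous time this is treated by Damjanovi\'c and Katok \cite{DK} and, in greater generality, by Wang \cite{W}.

Discrete time is harder. Using the analysis of the horocycle map in \cite{T}, Damjanovi\'c and Tanis \cite{DT1} proved cocycle rigidity and a splitting for rectangular $\Z^2$ subactions. In their splitting, $r$ derivatives of the error cost $3r+10$ derivatives of the data, and $r$ derivatives of the transfer function cost $9r+25$. They conjectured a form of transversal local rigidity, and noted that it would follow from a tame splitting. Tanis and Wang \cite{TW}, improving on \cite{FFT}, later showed that the sharp cost for a single horocycle map is $2r+O(1)$. They also obtained tame estimates for \emph{exact} cocycles over the rectangular $\Z^2$ actions. In \cite{DT2} their lower bound is cited as excluding a tame splitting, and it is recorded that no local classification is known for these actions. As explained in \cite[Section 1.3]{W}, the factor $2$ lies just outside the range of the usual KAM schemes.

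In what follows we determine the optimal loss in the splitting, up to an additive constant, and we prove rigidity in spite of this loss. The iteration needs only a tame transfer function and an error that is small in one fixed norm. We obtain both for all lattices in the unipotent subgroup, with no Diophantine condition. This generality is forced on us, because the lattice moves during the iteration.

\subsection{The actions and their coboundary operators}
Let $k\ge2$, let $\Gamma$ be an irreducible cocompact lattice in $G=SL(2,\R)^k$, and let $M=G/\Gamma$. Put
$$
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},
$$
and write $U_j,V_j,X_j$ for their copies in the $j$th factor of the Lie algebra $\mathfrak g$. For $A=(a_{jl})\in GL(k,\R)$, let $\alpha_A$ be the $\Z^k$ action on $M$ generated by the left translations by
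$$
u_l=\exp\Big(\sum_j a_{jl}U_j\Big),\qquad l=1,\dots,k.
$$
The $\Z^2$ actions of \cite{DT1,TW} are those with $A$ diagonal.

Let $C_0^\infty(M)$ be the space of smooth functions of zero average, and let $\|\cdot\|_r$ be the $L^2$ Sobolev norms. Orders of regularity are nonnegative integers throughout. Set $L_lf=f\circ u_l-f$. For a function $P$ and a tuple $F=(f_1,\dots,f_k)$, put
$$
\delta P=(L_lP)_l,\qquad \delta F=(L_lf_{l'}-L_{l'}f_l)_{l,l'},\qquad
\dist_r(F)=\inf_{P\in C_0^\infty(M)}\|F-\delta P\|_r .
$$

\subsection{Results}
In Section \ref{s:transfer} we prove cocycle rigidity and a splitting for every lattice.

\begin{theorem}\label{transfer}
There is $\sigma=\sigma(k)$ with the following property. Let $\cK\subset GL(k,\R)$ be compact. For each $A\in\cK$ there is a linear map $T:C_0^\infty(M)^k\to C_0^\infty(M)$ such that $T\delta P=P$ for all $P\in C_0^\infty(M)$, and
\begin{align}
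\|TF\|_r&\le C_{r,\cK,\Gamma}\|F\|_{r+k+9}\qquad\text{for all }r\ge0,\label{tame}\\
\|F-\delta TF\|_0&\le C_{\cK,\Gamma}\|\delta F\|_0^{1/8}\|F\|_\sigma^{7/8}.\label{holder}
\end{align}
\end{theorem}

In particular $F=\delta TF$ whenever $\delta F=0$. For $k=2$ and diagonal $A$, this special case is the theorem of \cite{TW} mentioned above, where the loss is only $3$. In Section \ref{s:split} we find the optimal linear estimates for the error.

\begin{theorem}\label{split}
Let $T$ be the map constructed for Theorem \ref{transfer}, and let $F$ range over $C_0^\infty(M)^k$.
\begin{enumerate}
\item[(i)] If $k=2$ and $A$ is diagonal, then for all $r\ge 0$,
$$
\dist_r(F)\le C_{r,A,\Gamma}\|\delta F\|_{2r+9},\qquad \|F-\delta TF\|_r\le C_{r,A,\Gamma}\|\delta F\|_{2r+31}.
$$
\item[(ii)] If $k=2$, $A$ is arbitrary and $s<2r-2$, then no estimate $\dist_r(F)\le C\|\delta F\|_s$ holds.
\item[(iii)] If $k\ge3$ and $A$ is diagonal, then $\|F-\delta TF\|_r\le C_{r,A,\Gamma}\|\delta F\|_{r+2k+18}$ for all $r\ge0$.
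\end{enumerate}
\end{theorem}

In Section \ref{s:vf} we pass to coefficients in vector fields, and in Section \ref{s:rigid} to perturbations. The universal cover of $M$ is the group $\widetilde G$. We give it a product of right invariant Riemannian metrics, with distance $d$. The action $\alpha_A$ lifts to $\widetilde G$, by taking the exponentials there. An action $\rho$ that is $C^0$ close to $\alpha_A$ has a unique lift $\tilde\rho$ whose generators are uniformly close to those of this lift.

\begin{theorem}\label{rigid}
There is $\ell=\ell(k)$ such that every $\alpha_A$ has a $C^\ell$ neighborhood $\cU$, in the space of $C^\infty$ actions of $\Z^k$ on $M$, on which the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is $C^\infty$ conjugate to $\alpha_B$ for some $B\in GL(k,\R)$;
\item[(ii)] $\rho$ is topologically conjugate to $\alpha_B$ for some $B\in GL(k,\R)$;
\item[(iii)] $\rho$ has zero drift: for some $x\in\widetilde G$, we have $d(\tilde\rho(n)x,x)=o(|n|)$ as $n\to\infty$ in $\Z^k$.
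\end{enumerate}
In (i) one can arrange that $B\to A$, and that the conjugacy tends to the identity in $C^1$, as $\rho\to\alpha_A$ in $C^\ell$.
\end{theorem}

The perturbation is not assumed to preserve a volume. For $B=(b_{jl})$ and $\lambda\in\R^k$, let $\rho_{B,\lambda}$ be the homogeneous action generated by
$$
\exp\Big(\sum_j b_{jl}(U_j+\lambda_jV_j)\Big),\qquad l=1,\dots,k.
$$
By a \emph{family} we mean a map from a cube to $\cU$ that is continuous for the $C^0$ topology on generators.

\begin{theorem}\label{transversal}
Let $\cU$ be a sufficiently small $C^\ell$ neighborhood of $\alpha_A$, and let $A(\lambda)$ be continuous with $A(0)=A$. The following hold for all small $\epsilon>0$.
\begin{enumerate}
\item[(i)] Every family that is sufficiently $C^0$ close to $\{\rho_{A(\lambda),\lambda}\}_{\lambda\in[-\epsilon,\epsilon]^k}$ contains a $C^\infty$ conjugate of $\alpha_B$, for some $B$ near $A$.
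\item[(ii)] Let $Y$ denote a $k\times k$ matrix with zero diagonal. Every family that is sufficiently $C^0$ close to $\{\rho_{(I+Y)A,\lambda}\}_{(Y,\lambda)\in[-\epsilon,\epsilon]^{k^2}}$ contains a $C^\infty$ conjugate of $\alpha_A$ itself.
\item[(iii)] If $k=2$ and $A$ is diagonal, one cannot require $B$ to be diagonal in (i).
\end{enumerate}
\end{theorem}

The family in \cite[Conjecture 5.1]{DT1} has the form in (i), once its matrices are normalized to determinant one and the parameters are rescaled. The conjecture asks for a diagonal $B$. By (iii) this is too much to ask, and by (i) the conjecture is true without that requirement. By (ii), two more parameters give the action $\alpha_A$ exactly. No differentiability in the parameter is needed.

Several ideas below come from earlier work. The reduction from maps to twisted equations is that of \cite{FFT,TW}. Recovering regularity in one factor from the equation in another is used in \cite{M,TW,W}, and the KAM step follows the pattern of \cite{DK,DT2}. Letting a dynamical invariant detect the failure of a KAM iteration is an idea found in \cite{DoK}. The alternative between hyperbolicity and rotation that we use for this purpose is familiar from gap edges of Schr\"odinger operators \cite{MP}.

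\section{Preliminaries}

Constants may depend on $\Gamma$, on $\cK$ and on the orders of the norms. They never depend on the irreducible component, or on the parameters $t,\omega,N$ below.

\subsection{Representation spaces}
Let $G$ act on $L^2_0(M)$ by $f\mapsto f(g^{-1}\cdot)$. This representation is a Hilbert sum of products $\cH_{\mu_1}\otimes\dots\otimes\cH_{\mu_k}$ of irreducible unitary representations of $SL(2,\R)$. Here $\mu$ is the value of the Casimir operator $-X^2-\frac12(UV+VU)$. Since $\Gamma$ is irreducible, no factor is trivial and there is a spectral gap (see \cite{M,KS}): for some $\mu_0>0$, every factor satisfies
\begin{equation}\label{gap}
\mu\ge\mu_0\qquad\text{or}\qquad \mu=p(1-p),\quad p\in\{1,\tfrac32,2,\dots\}.
\end{equation}

Let $\Theta=(U-V)/2$ and
$$
\Lambda^2=I-X^2-\tfrac12(U^2+V^2)=1+\mu-2\Theta^2 .
$$
On $\cH_\mu$ put $\|v\|_r=\|\Lambda^rv\|$. Write $\Lambda_j$ for $\Lambda$ acting on the $j$th factor, and on $M$ put $\|f\|_r=\|(\sum_j\Lambda_j^2)^{r/2}f\|$. The corresponding spaces are denoted by $W^r$. Uniformly in the representation, these norms are equivalent to the ones given by monomials of degree at most $r$ in the Lie algebra. The $\Lambda_j$ have a joint orthonormal eigenbasis, so
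$$
\|f\|_r\asymp\sum_j\|\Lambda_j^rf\|,\qquad \|\Lambda_1^{r_1}\cdots\Lambda_k^{r_k}f\|\le\|f\|_{r_1+\dots+r_k}.
$$

We use the Kirillov model, in the form of \cite[Section 2.1]{TW}. In it $\cH_\mu=L^2(\Sigma,d\xi/|\xi|)$. The set $\Sigma$ is $\R\setminus\{0\}$ for the principal and complementary series, and is $(0,\infty)$ or $(-\infty,0)$ otherwise. The Lie algebra acts by
\begin{equation}\label{model}
U=i\xi,\qquad X=\xi\partial_\xi,\qquad V=i(\xi\partial_\xi^2+\mu/\xi).
\end{equation}
Smooth vectors are smooth functions on $\Sigma$, and elements of $C_c^\infty(\Sigma)$ are smooth vectors. A bounded function $m$ of $\xi=(\xi_1,\dots,\xi_k)$ acts on $L_0^2(M)$ by multiplication in each component. We use the maximum norm on $\R^k$ and write $\om=1+|\omega|$.

\begin{lemma}\label{mult}
If $m$ and all its derivatives are bounded, then $\|mf\|_r\le C\|m\|_{C^{2r}}\|f\|_r$. If moreover $m$ is supported in $\{|\xi-\omega|\le1\}$, then for every $n\ge0$,
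$$
\|mf\|_r\le C\om^{-n}\|m\|_{C^{2r}}\|f\|_{r+n}.
$$
\end{lemma}
\begin{proof}
A compactly supported $m$ acts as an average of unipotent translations against a Schwartz function, so it preserves smooth vectors. In each variable,
$$
[U,m]=0,\qquad [X,m]=-im'U,\qquad [V,m]=2im'X+m''U.
$$
Induction on $r$ gives the first bound. It extends to general $m$ by truncation and weak limits. For the second bound we may assume $|\omega_j|=|\omega|\ge2$, and we write $mf=(m\,(i\xi_j)^{-n})U_j^nf$.
\end{proof}

\subsection{The twisted equation in one factor}
Fix $c_0\in(0,1]$; it will be chosen in terms of $\cK$. Part (a) of the next lemma is a form of the estimate of \cite{FF}, and part (b) is a form of the twisted estimate of \cite{FFT,TW}. We include short proofs. The point of part (c) is that it is uniform as $t\to0$.

\begin{lemma}\label{one}
Let $\cH_\mu$ be nontrivial and satisfy \eqref{gap}. Let $t\in\R$ and $D=U-it$, and let $v,f$ denote smooth vectors.
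\begin{enumerate}
\item[(a)] $\|v\|_r\le C\|Uv\|_{r+2}$.
\item[(b)] If $|t|\ge c_0$, then $D$ has a linear left inverse $\cG$ with $\|\cG f\|_r\le C\|f\|_{2r+1}$ for all $r$.
\item[(c)] For all $t\in\R$ and $N\ge1$, we have $\|v\|\le C(N\|Dv\|_2+N^{-1}\|v\|_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) From $VU=-(X^2+X+\mu)$ and $VX=(X+1)V$ we get
$$
V^{n+1}Uv=-q_n(X)V^nv,\qquad q_n(ix)=n(n+1)+\mu-x^2+i(2n+1)x .
$$
The operator $X$ is skew-adjoint and $|q_n(ix)|\ge|x|$. Hence $\|X^aV^nv\|\le\|X^{a-1}V^{n+1}Uv\|$ for $a\ge1$. Monomials $X^aV^nU^b$ with $b\ge1$ are controlled trivially. It remains to bound $V^nv$ for $n\le r$.

By \eqref{gap}, the number $n(n+1)+\mu$ is either zero or bounded away from zero. In the second case $|q_n(ix)|\ge1/C$, so $\|V^nv\|\le C\|Uv\|_{n+1}$. In the first case this applies to $n+1$, and gives $\|V^{n+1}v\|\le C\|Uv\|_{n+2}$. If here $n=0$, then $\mu=0$ and all eigenvalues of $\Theta$ have modulus at least $1$, so $\|v\|\le\|Uv\|+\|Vv\|$. Thus $\|v\|\le C\|Uv\|_2$ always. If $n\ge1$, use $\|V^nv\|\le\|v\|+\|V^{n+1}v\|$.

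(b) Take $\psi\in C_c^\infty(-c_0/2,c_0/2)$ equal to $1$ near $0$. Put
$$
\cG f=\frac{1-\psi(\xi-t)}{i(\xi-t)}f-iw,\qquad w(\xi)=\psi(\xi-t)\int_0^1f'(t+y(\xi-t))\,dy,
$$
with $w=0$ if $t\notin\Sigma$. If $f=Dv$, then $f(t)=0$ and $\cG f=v$. The first term is covered by Lemma \ref{mult}.

By \eqref{model}, a monomial of degree at most $r$ is a fixed linear combination of operators $\mu^b\xi^a\partial_\xi^n$, with $0\le b\le r$ and $a,n\le q:=2(r-b)$. Let $H^q$ be the ordinary Sobolev space of the interval $|\xi-t|\le c_0/2$, for the measure $d\xi/|t|$. On this interval $|\xi|\asymp|t|\ge c_0$. Minkowski's inequality gives $\|w\|_{H^q}\le C\|f\|_{H^{q+1}}$. For $n\le q+1$, the operator $\xi^{q+1}\partial_\xi^n$ is a polynomial of degree $q+1$ in $U$ and $X$. Therefore
$$
\|\mu^b\xi^a\partial_\xi^nw\|\le C|\mu|^b|t|^q\|f\|_{H^{q+1}}\le C|\mu|^b\|f\|_{q+1}\le C\|f\|_{2r+1}.
$$
In the last step we used that the Casimir operator has degree two.

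(c) The operators $X$ and $D$ are skew-symmetric, and $[X,D]=D+it$. So
$$
it\|v\|^2=\langle XDv,v\rangle-\langle v,XDv\rangle-\langle Dv,v\rangle ,
$$
and $|t|\,\|v\|\le C\|Dv\|_1$. This proves (c) if $|t|\ge1/N$. Otherwise (a) gives $\|v\|\le C\|Uv\|_2\le C\|Dv\|_2+CN^{-1}\|v\|_2$.
\end{proof}

\subsection{Induced operators on tensor products}
For $\omega\in\R^k$ put $D_j=U_j-i\omega_j$, and define
$$
d_\omega P=(D_jP)_j,\qquad d_\omega F=(\phi_{jl})_{j,l},\qquad \phi_{jl}=D_jf_l-D_lf_j .
$$
Let $\dist_r^\omega(F)=\inf\|F-d_\omega P\|_r$, the infimum being over $P\in C_0^\infty(M)$. It does not change if we allow all $P\in W^{r+1}$ of zero average.

Call a real number $t$ \emph{good} if $t=0$ or $|t|\ge c_0$. Suppose that $\omega_j$ is good and $s\ge0$. Then $D_j$ has a left inverse $\cG_j$ that acts on the $j$th factor of each component, with
\begin{equation}\label{G}
\|\Lambda_j^s\cG_jf\|\le C\|\Lambda_j^{s'}f\|,\qquad
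s'=\begin{cases}s+2,&\omega_j=0,\\2s+1,&\omega_j\ne0.\end{cases}
\end{equation}
For $\omega_j\ne0$ this is Lemma \ref{one}(b), and one operator serves for all $s$. For $\omega_j=0$ the operator depends on $s$. In that case, project orthogonally in $W^{s+2}(\cH_{\mu_j})$ onto the closure of the image of the smooth vectors under $U$, and invert by Lemma \ref{one}(a). In both cases
\begin{equation}\label{apriori}
\|\Lambda_j^sv\|\le C\|\Lambda_j^{s'}D_jv\|\qquad\text{for all }s\ge0 .
\end{equation}

Operators acting on different factors commute. Expanding in an eigenbasis of the other factors shows that \eqref{G}, \eqref{apriori} and Lemma \ref{one}(c) need smoothness only in the $j$th factor. It also shows that powers of $\Lambda_l$, $l\ne j$, may be inserted on both sides.

Finally, let $E=F-d_\omega\cG_jf_j$. Since $\cG_jD_j=I$, its components satisfy
\begin{equation}\label{error}
E_l=\cG_j\phi_{jl},\qquad D_lE_j=(D_j\cG_j-I)\phi_{jl}\qquad(l\ne j).
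\end{equation}

\section{Proof of Theorem \ref{transfer}}\label{s:transfer}

We first treat $d_\omega$, assuming only that \emph{one} coordinate of $\omega$ is good. The other coordinates may be nonzero and arbitrarily small.

\begin{lemma}\label{twisted}
Suppose that some coordinate of $\omega$ is good.
\begin{enumerate}
\item[(a)] There is a linear map $T_\omega:C_0^\infty(M)^k\to C_0^\infty(M)$ with $T_\omega d_\omega P=P$ and $\|T_\omega F\|_r\le C\om\|F\|_{r+7}$ for all $r$.
\item[(b)] For $r\ge1$ and $N\ge1$,
$$
\dist_r^\omega(F)\le C\om\big(N^3\|d_\omega F\|_{6r+5}+N^{-1}\|F\|_{6r+5}\big).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Relabel the factors so that $\omega_1$ is good.

(a) Take $\cG_1$ with $s=0$, and let $\Pi$ be the spectral projection onto $\{\Lambda_1\le\Lambda_2\}$. The operator $\Pi\cG_1$ commutes with $\Lambda_j$ for $j\ge2$, and $\Lambda_1\le\Lambda_2$ on its range. Hence
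$$
\|\Pi\cG_1f\|_r\le C\|f\|_{r+2}.
$$

In the second factor of a component, let $\mathcal B_y$ be the span of the eigenvectors of $\Lambda$ with eigenvalue less than $y$, where $y\ge1$. For $v\in\mathcal B_y$ we have $\|v\|_2\le y^2\|v\|$. Apply Lemma \ref{one}(c) with $N$ a large constant multiple of $y^2$, and absorb the last term. This gives $\|v\|\le Cy^2\|D_2v\|_2$. Let $K_y$ be the $W^2$ orthogonal projection onto $D_2\mathcal B_y$, followed by the inverse of $D_2|_{\mathcal B_y}$. Then $\|K_yf\|\le Cy^2\|f\|_2$.

Define $K$ to act on the eigenspace $\{\Lambda_1=y\}$ as $K_y$ in the second factor. Then $KD_2(I-\Pi)=I-\Pi$ and $\|Kf\|\le C\|\Lambda_1^2\Lambda_2^2f\|$. Moreover $K$ commutes with $\Lambda_j$ for $j\ne2$, and $\Lambda_2<\Lambda_1$ on its range. Hence $\|Kf\|_r\le C\|f\|_{r+4}$. Set
$$
T_\omega F=\Pi\cG_1f_1+K(f_2-D_2\Pi\cG_1f_1).
$$
The stated bound follows. If $F=d_\omega P$, then $T_\omega F=\Pi P+KD_2(I-\Pi)P=P$.

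(b) Take $\cG_1$ with $s=2r+1$, and put $n=6r+5$. Then $\|\cG_1f\|_{2r+1}\le C\|f\|_n$. So $E=F-d_\omega\cG_1f_1$ satisfies $\|E\|_{2r}\le C\om\|F\|_n$. By \eqref{error},
$$
\|E_l\|\le C\|d_\omega F\|_n\quad(l\ge2),\qquad \|D_2E_1\|_2\le C\om\|d_\omega F\|_n .
$$
Apply Lemma \ref{one}(c) to $E_1$ in the second factor, with $N^2$ in place of $N$. We obtain
$$
\|E\|_0\le C\om\big(N^2\|d_\omega F\|_n+N^{-2}\|F\|_n\big).
$$
Now use $\|E\|_r\le N\|E\|_0+N^{-1}\|E\|_{2r}$.
\end{proof}

We now reduce $\delta$ to the operators $d_\omega$. The operator $L_l$ is multiplication by $L_l(\xi)=e^{-i(A^\top\xi)_l}-1$. These functions vanish together exactly on the lattice $\Omega=2\pi(A^\top)^{-1}\Z^k$. Define a matrix $J$ by
$$
J_{lj}(\zeta)=-a_{jl}\int_0^1e^{-iy(A^\top\zeta)_l}\,dy,
$$
and let $J_\omega=J(\xi-\omega)$. The matrix $J$ and all its derivatives are bounded, and $J(0)=-A^\top$. For $\omega\in\Omega$ we have $L_l=\sum_j(J_\omega)_{lj}D_j$. Therefore
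\begin{equation}\label{J}
\delta P=J_\omega d_\omega P,\qquad \delta(J_\omega F)=J_\omega(d_\omega F)J_\omega^\top .
\end{equation}

Choose $c_0$ so small that, for all $A\in\cK$, nonzero points of $\Omega$ have norm at least $3c_0$ and $J(\zeta)^{-1}$ is uniformly bounded for $|\zeta|\le c_0$. Then every $\omega\in\Omega$ has a good coordinate. If $A$ is diagonal, all its coordinates are good.

Let $\chi$ be smooth, supported in $\{|\zeta|<c_0\}$, and equal to $1$ on $\{|\zeta|\le c_0/2\}$. Put
$$
\chi_\omega=\chi(\xi-\omega),\qquad \chi_*=1-\sum_{\omega\in\Omega}\chi_\omega,\qquad F_\omega=\chi_\omega J_\omega^{-1}F .
$$
By \eqref{J}, $(\delta P)_\omega=d_\omega(\chi_\omega P)$ and $d_\omega F_\omega=\chi_\omega J_\omega^{-1}(\delta F)(J_\omega^\top)^{-1}$. Lemma \ref{mult} gives
\begin{equation}\label{decay}
\begin{aligned}
\|F_\omega\|_r&\le C\om^{-k-2}\|F\|_{r+k+2},\\
\|d_\omega F_\omega\|_r&\le C\om^{-k-2}\|\delta F\|_{r+k+2}.
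\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{transfer}]
On the support of $\chi_*$, the function $\sum_l|L_l(\xi)|^2$ is bounded below, uniformly in $A\in\cK$. Set
$$
T_*F=\frac{\chi_*}{\sum_l|L_l|^2}\sum_l\overline{L_l}f_l,\qquad TF=T_*F+\sum_{\omega\in\Omega}T_\omega F_\omega .
$$
Since $\sum_\Omega\om^{-k-1}\le C$, the bound \eqref{tame} follows from Lemma \ref{mult}, Lemma \ref{twisted}(a) and \eqref{decay}. Also $T\delta P=\chi_*P+\sum_\omega\chi_\omega P=P$. Thus $F-\delta TF=(I-\delta T)(F-\delta P)$ for every $P$, and so
\begin{equation}\label{best}
\|F-\delta TF\|_r\le C\dist_{r+k+9}(F).
\end{equation}

Next, we have $\chi_\omega F-\delta P=J_\omega(F_\omega-d_\omega P)$ and
$$
\chi_*f_{l'}-L_{l'}T_*F=\frac{\chi_*}{\sum_l|L_l|^2}\sum_l\overline{L_l}\,(\delta F)_{ll'} .
$$
The series $F=\chi_*F+\sum_\omega\chi_\omega F$ converges in $C^\infty$, and $\dist_r$ is a continuous seminorm. Hence
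\begin{equation}\label{glue}
\dist_r(F)\le C\|\delta F\|_r+C\sum_{\omega\in\Omega}\dist_r^\omega(F_\omega).
\end{equation}
Combine \eqref{best}, \eqref{glue}, Lemma \ref{twisted}(b) and \eqref{decay}. For some $n=n(k)$ and all $N\ge1$ we get
$$
\|F-\delta TF\|_0\le C(N^3\|\delta F\|_n+N^{-1}\|F\|_n).
$$
As $\|\delta F\|_n\le C\|F\|_n$, the infimum over $N$ is at most $C\|\delta F\|_n^{1/4}\|F\|_n^{3/4}$. Finally $\|\delta F\|_n\le C\|\delta F\|_0^{1/2}\|F\|_{2n}^{1/2}$. This proves \eqref{holder} with $\sigma=2n$.
\end{proof}

\section{Proof of Theorem \ref{split}}\label{s:split}

\subsection{The upper bound for two factors}
Let $k=2$, let both coordinates of $\omega$ be good, and write $\phi=\phi_{12}$. By \eqref{decay}, \eqref{best} and \eqref{glue}, part (i) follows from
\begin{equation}\label{upper}
\dist_r^\omega(F)\le C\om\|\phi\|_{2r+5}.
\end{equation}
If $\omega\ne0$, relabel so that $\omega_1\ne0$, and let $E=F-d_\omega\cG_1f_1$. By \eqref{G}, \eqref{apriori} and \eqref{error},
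$$
\|\Lambda_1^a\Lambda_2^bE\|\le C\om\|\Lambda_1^{2a+3}\Lambda_2^{2b+2}\phi\|\qquad\text{for all }a,b\ge0.
$$
Taking $(a,b)=(r,0)$ and $(0,r)$ gives \eqref{upper}. If $\omega=0$, choose $\cG_1$ with $s=r+1$. The same three formulas give $\|\Lambda_1^r\Lambda_2^rE\|\le C\|\Lambda_1^{r+3}\Lambda_2^{r+2}\phi\|$, and \eqref{upper} follows again. \qed

\subsection{The lower bound for two factors}
We show that the loss found in \cite{TW} for one horocycle map cannot be removed by using the second generator.

The $SO(2)^2$ invariant functions on $M$ form an infinite dimensional space. Each component contains at most one line of them, and on it the elliptic operator $\Lambda_1^2+\Lambda_2^2$ equals $2+\mu_1+\mu_2$. After relabeling, there is therefore a sequence of components, with factors in the principal or complementary series, such that
$$
0<\mu_2\le\mu_1=\tfrac14+\nu^2,\qquad \nu\to\infty .
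$$
Fix $\omega\in\Omega$ with $\omega_1,\omega_2>1$; in this subsection constants may depend on it. Let $\psi$ be as in the proof of Lemma \ref{one}(b). Let $z$ solve $z^2-z+\mu_2=0$, so that $0<\operatorname{Re}z<1$ and $|z|\le C\nu$. Define $p,q\in\cH_{\mu_1}$ and $v\in\cH_{\mu_2}$ by
\begin{gather*}
q(\xi)=\psi(\xi-\omega_1)\,\xi^{1/2}\sin\big(\nu\log(\xi/\omega_1)\big),\qquad p(\xi)=\frac{q(\xi)}{i(\xi-\omega_1)},\\
v(\xi)=\psi(\xi-\omega_2)(\xi/\omega_2)^z .
\end{gather*}
All three belong to $C_c^\infty(0,\infty)$. If $\zeta^2-\zeta+\mu=0$, then in $\cH_\mu$
$$
X(g\xi^\zeta)=(\xi g'+\zeta g)\xi^\zeta,\qquad V(g\xi^\zeta)=i(\xi g''+2\zeta g')\xi^\zeta .
$$
With $\zeta=\frac12\pm i\nu$ and $\zeta=z$, this gives $\|q\|_s+\|v\|_s\le C\nu^s$ for all $s$. Put $F=J_\omega(0,p\otimes v)$. By \eqref{J},
\begin{equation}\label{small}
\|\delta F\|_s\le C\|q\otimes v\|_s\le C\nu^s .
\end{equation}

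Let $P$ be smooth. To bound $\|F-\delta P\|_r$ from below, we may assume that $P$ lies in our component. The second entry of $(F-\delta P)_\omega$ is $w=p\otimes v-D_2\chi_\omega P$. Its restriction to $\xi_2=\omega_2$ is $p$. Evaluation at $\omega_2$ is bounded on $W^1(\cH_{\mu_2})$, uniformly in $\mu_2$. So for $r\ge1$,
\begin{equation}\label{trace}
\|p\|_{r-1}\le C\|w\|_r\le C\|F-\delta P\|_r .
\end{equation}

For a smooth vector $h\in\cH_{\mu_1}$ and $g\in C_c^\infty(0,\infty)$, formula \eqref{model} gives
$$
\mu_1\int hg\,d\xi=-\int h\,(\xi^2g)''\,d\xi-i\int (Vh)\,\xi g\,d\xi .
$$
Iterate this $r-1$ times, starting from $h=p$ and a fixed $g$ equal to $1$ on the support of $\psi(\cdot-\omega_1)$. We get $|\int p\,d\xi|\le C\mu_1^{1-r}\|p\|_{r-1}$. On the other hand, the substitution $\xi=\omega_1e^y$ turns $\int p\,d\xi$ into a Dirichlet integral, and $|\int p\,d\xi|\to\pi\omega_1^{1/2}$. By \eqref{trace}, $\dist_r(F)\ge\nu^{2r-2}/C$ for large $\nu$. Together with \eqref{small}, this proves (ii). \qed

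\subsection{Three or more factors}
Let $k\ge3$ and let all coordinates of $\omega$ be good. As before, it suffices to prove
\begin{equation}\label{three}
\dist_r^\omega(F)\le C\om\|d_\omega F\|_{r+7}.
\end{equation}
Take every $\cG_j$ with $s=1$, so that $s'=3$, and put $Q_j=\cG_jf_j$. Then
\begin{align}
\|\Lambda_p^r(F-d_\omega Q_j)\|&\le C\om\|d_\omega F\|_{r+5}&&(p\ne j),\label{Q1}\\
\|\Lambda_p^{r+1}(Q_l-Q_j)\|&\le C\|d_\omega F\|_{r+7}&&(p\ne j,l).\label{Q2}
\end{align}
The first bound follows from \eqref{error}; for the $j$th entry, apply \eqref{apriori} with $s=0$ in a factor $l\notin\{j,p\}$. The second follows from $Q_l-Q_j=\cG_j\cG_l\phi_{jl}$.

Let $\Pi_j$ project onto the joint eigenvectors for which $j$ is the first index where $\Lambda_j$ is largest. Read indices modulo $k$, and set $P=\sum_l\Pi_lQ_{l+1}$. This function is smooth, and
$$
\Pi_j(F-d_\omega P)=\Pi_j(F-d_\omega Q_{j+1})+\sum_{l\ne j}\Pi_jd_\omega\Pi_l(Q_{j+1}-Q_{l+1}).
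$$
The first term is bounded in $W^r$ by \eqref{Q1}.

The operator $U$ shifts the eigenvalue of $-i\Theta$ by at most $1$, so it changes the eigenvalue of $\Lambda$ by a bounded factor. Hence $\Pi_jd_\omega\Pi_l$ kills every joint eigenvector except those with $\Lambda_j\asymp\Lambda_l=\max_p\Lambda_p$. It follows that
$$
\|\Pi_jd_\omega\Pi_lw\|_r\le C\om\|\Lambda_p^{r+1}w\|\qquad\text{for }p=j\text{ and for }p=l .
$$
Since $k\ge3$, one of $j,l$ lies outside $\{j+1,l+1\}$. So \eqref{Q2} bounds the remaining terms. This proves \eqref{three}, and hence (iii). \qed

\section{Splitting with coefficients in vector fields}\label{s:vf}

Given $A$, there is a primitive $n\in\Z^k$ such that all entries of $An$ are positive. Theorem \ref{rigid} and Theorem \ref{transversal}(i),(ii) are unaffected by a change of basis in $\Z^k$. So from now on we assume that \emph{the first column of $A$ is positive}. We let $\cK$ be a compact neighborhood of $A$ consisting of such matrices.

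We identify vector fields with maps $M\to\mathfrak g$, and write $|\cdot|_r$ for the $C^r$ norm. Put
$$
\LL_lH=\Ad(u_l^{-1})H\circ u_l-H,
$$
and define $\delta_v$ like $\delta$, with $\LL_l$ in place of $L_l$. In one factor,
\begin{equation}\label{Ad}
(\Ad(e^{-aU})-I)(pU+qX+wV)=(aq-a^2w)U-2awX .
\end{equation}
It follows that for any matrix $b=(b_{jl})$ and any $\lambda\in\R^k$, the constant tuples
$$
b_l=\sum_jb_{jl}U_j,\qquad Z_l(A,\lambda)=\sum_j\lambda_j(a_{jl}V_j-a_{jl}^2X_j)
$$
are annihilated by $\delta_v$.

\begin{proposition}\label{vf}
Let $\theta=2^{-10}$. There is $\sigma_1=\sigma_1(k)$ such that, for $A\in\cK$, every $F\in C^\infty(M,\mathfrak g)^k$ can be written as
$$
F_l=\LL_lH+b_l+Z_l(A,\lambda)+E_l,
$$
where
$$
|H|_r\le C_r|F|_{r+\sigma_1},\qquad |b|+|\lambda|\le C|F|_0,\qquad |E|_0\le C|\delta_vF|_0^{\theta}\,|F|_{\sigma_1}^{1-\theta}.
$$
\end{proposition}
\begin{proof}
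Averaging over $M$ commutes with $\delta_v$. So we may treat separately constant $F$ and $F$ of zero average.

Let $F$ be constant. We work in the $j$th factor and drop the index $j$. Write $F_1=pU+qX+wV$, and set
$$
\lambda=\frac{w}{a_1},\qquad H=-\frac{q+\lambda a_1^2}{2a_1}V .
$$
Choose $b_l$ so that $E_l\in\R X+\R V$. By \eqref{Ad}, $E_1=0$. Hence $\LL_1E_l=(\delta_vF)_{1l}$. Again by \eqref{Ad}, $\LL_1$ is injective on $\R X+\R V$, uniformly in $A\in\cK$. So $|E|\le C|\delta_vF|$, which suffices because $|\delta_vF|\le C|F|$.

Let $F$ have zero average. On real tuples, the real part of $T$ has all the properties in Theorem \ref{transfer}. Call it $T$ again, and apply it to each coordinate in $\mathfrak g$. Write $\delta_v=\delta+\cN$. By \eqref{Ad}, $\cN$ sends $V$ coordinates to $X$ and $U$ coordinates, sends $X$ coordinates to $U$ coordinates, and kills $U$ coordinates. So $(T\cN)^3=0$. Take $b=0$, $\lambda=0$ and
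$$
H=\big(I-T\cN+(T\cN)^2\big)TF,\qquad E=F-\delta_vH .
$$
Then $TE=TF-(I+T\cN)H=0$ and $\delta_vE=\delta_vF$.

We may assume $\sigma\ge4k$. Put $\sigma_1=\sigma+3(k+9)$ and $R=\|F\|_{\sigma_1}$. The bound on $H$ follows from \eqref{tame} and the embedding $W^{r+2k}\subset C^r$. Also $\|E\|_\sigma\le CR$. Let $E^V,E^X,E^U$ be the three groups of coordinates of $E$. Since $TE=0$, \eqref{holder} gives
$$
\|E^\bullet\|_0\le C\|\delta E^\bullet\|_0^{1/8}R^{7/8}\qquad(\bullet=V,X,U).
$$
Moreover, $\|\delta E^\bullet\|_0$ is bounded by a constant times the sum of $\|\delta_vF\|_0$ and the $L^2$ norms of the preceding groups. Put $x=\|\delta_vF\|_0/R$, so that $x\le C$. We obtain in turn
$$
\|E^V\|_0\le CRx^{1/8},\qquad \|E^X\|_0\le CRx^{1/64},\qquad \|E^U\|_0\le CRx^{1/512}.
$$
Finally $|E|_0\le C\|E\|_0^{1/2}\|E\|_{4k}^{1/2}\le CRx^\theta$.
\end{proof}

\section{Rigidity of perturbations}\label{s:rigid}

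Since $M$ is compact, the maps $g\mapsto gx$, $x\in M$, are all injective on a fixed neighborhood of the identity. We use this to turn identities on $M$ into identities in $G$. In particular, the generators of an action $\rho$ near $\alpha_A$ have the form
$$
\varphi_l(x)=u_le^{F_l(x)}x
$$
for unique small maps $F_l:M\to\mathfrak g$. We write $\rho=(A,F)$. The commutation of the generators reads
\begin{equation}\label{commute}
e^{\Ad(u_{l'}^{-1})F_l(\varphi_{l'}x)}e^{F_{l'}(x)}=e^{\Ad(u_l^{-1})F_{l'}(\varphi_lx)}e^{F_l(x)} .
\end{equation}
The same formulas in $\widetilde G$ define $\tilde\rho$ and show that it is an action.

\subsection{Hyperbolic and elliptic perturbations}
Write $\varphi=\varphi_1$ and $u_1e^{F_1}=(\beta_1,\dots,\beta_k)$, where $\beta_j:M\to SL(2,\R)$. Fix a small neighborhood $\mathcal O$ of the identity in $SL(2,\R)$. For continuous $\gamma:M\to\mathcal O$, consider
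\begin{equation}\label{cohomologous}
g(x)=\gamma(\varphi x)^{-1}\beta_j(x)\gamma(x).
\end{equation}
We say that $\rho$ is \emph{hyperbolic in the $j$th factor} if, for some $\gamma$, all four entries of $g(x)$ are positive for all $x$. We say that it is \emph{elliptic in the $j$th factor} if, for some $\gamma$, $\operatorname{tr}g(x)<2$ for all $x$. Denote these subsets of $\cU$ by $\cU_j^+$ and $\cU_j^-$. By compactness of $M$, they are $C^0$ open in $\cU$.

The group $\widetilde{SL}(2,\R)$ acts on $\R$, the universal cover of the projective line $\R/\pi\Z$. It acts by increasing maps that commute with translation by $\pi$. Its center acts faithfully, by the translations in $\pi\Z$. Integration along paths gives
\begin{equation}\label{length}
\log\|g\|+\sup_{y\in\R}|g\cdot y-y|\le C\,d(g,e),
\end{equation}
where $\|g\|$ is the operator norm of the underlying matrix.

\begin{lemma}\label{drift}
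If $\mathcal O$ and $\cU$ are small, then $\cU_j^+\cap\cU_j^-=\emptyset$. For $\rho\in\cU_j^\pm$ there are $c,C>0$ such that $d(\tilde\varphi^nx,x)\ge cn-C$ for all $x\in\widetilde G$ and $n\ge0$.
\end{lemma}
\begin{proof}
Lift $\gamma$ near the identity, and lift $\beta_j$ and $g$ near $\exp(a_{j1}U)$. Then $\operatorname{tr}g(x)>0$ and $|g(x)\cdot0|<\pi/2$. Let $g^{(n)}(x)=g(\varphi^{n-1}x)\cdots g(x)$, and define $\beta_j^{(n)}$ likewise. We have $g^{(n)}(x)=\gamma(\varphi^nx)^{-1}\beta_j^{(n)}(x)\gamma(x)$. So $g^{(n)}(x)\cdot0-\beta_j^{(n)}(x)\cdot0$ is bounded, and
$$
d(\tilde\varphi^nx,x)\ge d(\beta_j^{(n)}(x),e)\ge d(g^{(n)}(x),e)-C .
$$

In the hyperbolic case each $g(x)$ maps $[0,\pi/2]$ into itself, so $\beta_j^{(n)}(x)\cdot0$ stays bounded. On the positive quadrant, $g(x)$ multiplies the product of the two coordinates by at least $1+2g_{12}(x)g_{21}(x)$. So $\|g^{(n)}(x)\|$ grows exponentially, uniformly in $x$.

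In the elliptic case $g(x)$ fixes no line. The function $g(x)\cdot y-y$ is then nowhere zero on the compact connected space $M\times\R/\pi\Z$. Hence $|g^{(n)}(x)\cdot0|\ge cn$, and $\beta_j^{(n)}(x)\cdot0$ is unbounded.

So the two cases exclude each other, and \eqref{length} gives the lower bound in both.
\end{proof}

\subsection{The iteration}
We use the following standard facts on a compact manifold \cite[Appendix A]{H}.
\begin{itemize}
\item For $r\le s$, we have $|F|_r\le C|F|_0^{1-r/s}|F|_s^{r/s}$.
\item There are smoothing operators $S_N$, $N\ge1$, with $|S_NH|_{r+s}\le CN^s|H|_r$ and $|H-S_NH|_r\le CN^{-s}|H|_{r+s}$.
\item If the maps involved and their inverses, where taken, are bounded in $C^1$, then the $C^r$ norm of a product, composition or inverse is at most $C_r$ times one plus the sum of the $C^r$ norms of the data.
\end{itemize}
Put $\tau=\sigma_1+1$.

\begin{lemma}\label{step}
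Let $\rho=(A,F)$ be a smooth action with $A\in\cK$ and $|F|_\tau$ small enough, and let $N\ge1$. There are a diffeomorphism $h(x)=e^{H(x)}x$ and $\lambda\in\R^k$ such that $h^{-1}\rho h=(A',F')$, where
\begin{enumerate}
\item[(a)] $|H|_r\le C_r|F|_{r+\tau-1}$ for all $r$, and $|A'-A|+|\lambda|\le C|F|_0$;
\item[(b)] $|F'-Z(A,\lambda)|_0\le C|F|_\tau^{1+\theta}+C_rN^{\tau-r}|F|_r$ for $r\ge\tau$;
\item[(c)] $1+|F'|_r\le C_rN^\tau(1+|F|_r)$ for $r\ge\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding \eqref{commute} to first order gives $|\delta_vF|_0\le C|F|_1^2$. Let $H^*,b,\lambda,E$ be given by Proposition \ref{vf}. Then $|E|_0\le C|F|_\tau^{1+\theta}$. Put $H=S_NH^*$ and $A'=A+b$. This gives (a). In particular $|H|_1\le C|F|_\tau$ is small, so $h$ is a diffeomorphism.

With $\varphi_l'=h^{-1}\varphi_lh$, the identity $h\varphi_l'=\varphi_lh$ gives
\begin{equation}\label{new}
e^{F_l'(x)}=e^{-b_l}\,e^{-\Ad(u_l^{-1})H(\varphi_l'x)}\,e^{F_l(hx)}\,e^{H(x)} .
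\end{equation}
The distances from $hx$ to $x$, and from $\varphi_l'x$ to $u_lx$, are $O(|F|_\tau)$. Therefore, in $C^0$,
\begin{align*}
F_l'&=F_l-\LL_lH-b_l+O(|F|_\tau^2)\\
&=Z_l(A,\lambda)+E_l+\LL_l(H^*-H)+O(|F|_\tau^2).
\end{align*}
Since $|H^*|_{r-\tau}\le C_r|F|_r$, we have $|H^*-H|_0\le C_rN^{\tau-r}|F|_r$ and $|H|_r\le C_rN^\tau|F|_r$. The first bound gives (b). The second gives (c), because \eqref{new} implies $|F'|_r\le C_r(1+|F|_r+|H|_r)$.
\end{proof}

\begin{proposition}\label{alternative}
There is $\ell=\ell(k)$ such that the following holds for all small $\epsilon_0>0$. Let $\rho=(A,F)$ be a smooth action with $|F|_\ell\le\epsilon_0$. Then either $\rho$ is hyperbolic or elliptic in some factor, or $\rho=h\alpha_Bh^{-1}$ for a $C^\infty$ diffeomorphism $h$, with
$$
|B-A|\le C\epsilon_0,\qquad d_{C^1}(h,\mathrm{id})\le C\epsilon_0^{1/2}.
$$
\end{proposition}
\begin{proof}
Choose $\ell$ such that
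$$
(1-2\tau/\ell)(1+\theta)\ge1+\theta/2,\qquad \theta(\ell-\tau)\ge24\tau .
$$
Let $\epsilon_{n+1}=\epsilon_n^{1+\theta/4}$ and $N_n=\epsilon_n^{-\theta/(8\tau)}$. Start from $(A^0,F^0)=(A,F)$, where superscripts count the steps. Suppose that we have reached an action $(A^n,F^n)$ with
\begin{equation}\label{induction}
|F^n|_0\le\epsilon_n,\qquad 1+|F^n|_\ell\le\epsilon_n^{-1}.
\end{equation}
Interpolation gives $|F^n|_\tau\le C\epsilon_n^{1-2\tau/\ell}\le C\epsilon_n^{1/2}$. Lemma \ref{step} with $N=N_n$ produces $h_n(x)=e^{H^n(x)}x$, a vector $\lambda$ and an action $(A^{n+1},F^{n+1})$. For small $\epsilon_0$ they satisfy
\begin{gather*}
|H^n|_1\le C\epsilon_n^{1/2},\qquad |A^{n+1}-A^n|+|\lambda|\le C\epsilon_n,\\
|F^{n+1}-Z(A^n,\lambda)|_0\le C\epsilon_n^{1+\theta/2},\qquad 1+|F^{n+1}|_\ell\le C\epsilon_n^{-1-\theta/8}\le\epsilon_{n+1}^{-1}.
\end{gather*}
In particular $A^{n+1}$ stays in $\cK$, within $C\epsilon_0$ of $A$. Also $h_0\circ\dots\circ h_n$ stays within $C\epsilon_0^{1/2}$ of the identity in $C^1$. If $|F^{n+1}|_0\le\epsilon_{n+1}$, then \eqref{induction} holds for $n+1$ and we continue. Otherwise we stop.

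\emph{Suppose that we stop.} Then $|\lambda|\ge\epsilon_{n+1}/C$, and so
$$
|F^{n+1}-Z(A^n,\lambda)|_0\le C\epsilon_n^{\theta/4}|\lambda| .
$$
Choose $j$ with $|\lambda_j|=|\lambda|$. Let $a$ and $a'$ be the $(j,1)$ entries of $A^n$ and $A^{n+1}$. Both are positive and bounded away from zero. The first generator of $(A^{n+1},F^{n+1})$ multiplies $x$ by an element of $G$ whose $j$th component is
\begin{equation}\label{edge}
\begin{pmatrix}1&a'\\0&1\end{pmatrix}
\begin{pmatrix}1-a^2\lambda_j/2&0\\a\lambda_j&1+a^2\lambda_j/2\end{pmatrix}+O(\epsilon_n^{\theta/4}|\lambda_j|).
\end{equation}
Up to the error term, its lower left entry is $a\lambda_j$ and its trace is $2+aa'\lambda_j$. The other three entries are close to $1$, $a'$ and $1$. So all entries are positive if $\lambda_j>0$, and the trace is less than $2$ if $\lambda_j<0$.

Write $h=h_0\circ\dots\circ h_n$ as $h(x)=\bar\gamma(hx)x$, with $\bar\gamma:M\to G$ close to the identity. Let $\gamma$ be the $j$th component of $\bar\gamma$. It takes values in $\mathcal O$ if $\epsilon_0$ is small. The matrix \eqref{edge} equals $g(hx)$, with $g$ as in \eqref{cohomologous}. Thus $\rho$ is hyperbolic or elliptic in the $j$th factor.

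\emph{Suppose that we never stop.} We have $\prod_{n'<n}N_{n'}^\tau\le\epsilon_n^{-1/2}$. So Lemma \ref{step}(c) gives, for every $r\ge\tau$,
$$
|F^n|_r\le C_r^n\epsilon_n^{-1/2}(1+|F|_r)\le C_{r,\rho}\,\epsilon_n^{-1}.
$$
Interpolating between the orders $0$ and $4r$ gives $|F^n|_r\le C_{r,\rho}\,\epsilon_n^{1/2}$. By Lemma \ref{step}(a), $\sum_n|H^n|_r<\infty$ for every $r$. Hence $h_0\circ\dots\circ h_n$ converges in $C^\infty$. Its limit $h$ is $C^1$ close to the identity, so it is a diffeomorphism. It satisfies $h^{-1}\rho h=\alpha_B$, where $B=\lim A^n$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
Take $\cU$ so small that Lemma \ref{drift} and Proposition \ref{alternative} apply. Together they show that (iii) implies (i), with the stated control on $B$ and on the conjugacy. Clearly (i) implies (ii).

Assume (ii), say $\rho=h\alpha_Bh^{-1}$ for a homeomorphism $h$. Let $\tilde h$ be a lift of $h$, and let $\hat\rho=\tilde h\tilde\alpha_B\tilde h^{-1}$. The identity $e^{sX}e^{\pm U}e^{-sX}=\exp(\pm e^sU)$ shows that orbits of $\tilde\alpha_B$ grow at most logarithmically. The map $\tilde h$ is uniformly continuous, so $d(\tilde hx,\tilde hy)\le Cd(x,y)+C$. Hence orbits of $\hat\rho$ also grow at most logarithmically. It remains to show that $\hat\rho=\tilde\rho$.

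Both actions lift $\rho$ and commute with all deck transformations. So their $l$th generators differ by a central element $z$ of the deck group. By the Borel density theorem, $z$ is central in $\widetilde G$. The $l$th generator of $\hat\rho$ is therefore $x\mapsto zu_le^{F_l(x)}x$. Each component of $u_l$ fixes $\pi\Z\subset\R$ pointwise. So, for small $\cU$, each component of $u_le^{F_l(x)}$ moves points of $\R$ by at most $\pi-c$, for some $c>0$. If $z_j\ne e$, then the $j$th component of $zu_le^{F_l(x)}$ moves every point of $\R$ by at least $c$, always in the same direction. By \eqref{length}, orbits of this generator would grow linearly. Hence $z=e$, and (iii) holds. \qed

\subsection{Proof of Theorem \ref{transversal}}
Let $d_0$ be the $C^0$ distance on $\cU$, and put
$$
\Psi_j(\rho)=d_0(\rho,\cU\setminus\cU_j^+)-d_0(\rho,\cU\setminus\cU_j^-).
$$
This function is continuous. It is positive on $\cU_j^+$, negative on $\cU_j^-$, and zero elsewhere. Let $\cU^0$ be the common zero set of $\Psi_1,\dots,\Psi_k$. By Lemma \ref{drift} and Proposition \ref{alternative}, $\cU^0$ is exactly the set of actions that satisfy the conditions of Theorem \ref{rigid}.

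For $b>0$ and small $\lambda_j$, the matrix $\exp(b(U+\lambda_jV))$ has positive entries if $\lambda_j>0$, and has trace less than $2$ if $\lambda_j<0$. So $\Psi_j(\rho_{B,\lambda})$ has the sign of $\lambda_j$ when $\lambda_j\ne0$.

We use the Poincar\'e--Miranda theorem: a continuous map $[-\epsilon,\epsilon]^n\to\R^n$ has a zero if, for each $j$, its $j$th component is positive on the face $x_j=\epsilon$ and negative on the face $x_j=-\epsilon$.

(i) Along the unperturbed family, $(\Psi_1,\dots,\Psi_k)$ has these signs. The faces are compact, so the signs persist for $C^0$ close families. Each such family therefore meets $\cU^0$.

(ii) We need a continuous invariant that detects $B$. Fix a small $\eta>0$. Call a pair $(h,B)$ \emph{small} if $h$ is a homeomorphism, $h$ and $h^{-1}$ are $2$-Lipschitz, $d_{C^0}(h,\mathrm{id})\le\eta$, and $|B-A|\le\eta$. Small pairs form a compact set. If $\cU$ is small enough, every $\rho\in\cU^0$ equals $h\alpha_Bh^{-1}$ for a small pair. Write
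$$
B=\diag(t_1,\dots,t_k)(I+Y)A,
$$
where $t_j>0$ and $Y$ has zero diagonal. Set $\Phi(\rho)=Y$.

This does not depend on the pair. Indeed, a second small pair $(h',B')$ yields a conjugacy $x\mapsto\gamma(x)x$ from $\alpha_B$ to $\alpha_{B'}$, with $\gamma:M\to G$ close to the identity. Then
$$
\exp\Big(\sum_j(B'n)_jU_j\Big)=\gamma(\alpha_B(n)x)\exp\Big(\sum_j(Bn)_jU_j\Big)\gamma(x)^{-1}
$$
holds in $G$ for the generators, and hence for all $n\in\Z^k$. So $1+|(B'n)_j|\asymp1+|(Bn)_j|$ on $\Z^k$, and therefore on $\R^k$. The $j$th rows of $B$ and $B'$ thus have the same kernel. They are proportional, so they give the same $Y$. By this uniqueness and the compactness of the set of small pairs, $\Phi$ is $d_0$-continuous on $\cU^0$.

The family $\{\rho_{(I+Y)A,\lambda}\}$ is an embedded compact cube in $\cU$. It meets the closed set $\cU^0$ exactly where $\lambda=0$, and there $\Phi=Y$. By Tietze's theorem, $\Phi$ extends continuously to $\cU$ with $\Phi=Y$ on the whole cube. The argument of (i), applied to the $k^2$ functions $(\Phi,\Psi)$, shows that every nearby family contains some $\rho\in\cU^0$ with $\Phi(\rho)=0$. This $\rho$ is smoothly conjugate to $\alpha_B$ with $B=\diag(t_j)A$. Left translation by $\exp(\sum_j(\log t_j)X_j)$ conjugates $\alpha_A$ to this $\alpha_B$.

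(iii) Choose an arbitrarily small $Y$ such that the lattice $(I+Y)A\Z^2$ meets the coordinate axes only at $0$. Consider the family $\{\rho_{(I+Y)A(\lambda),\lambda}\}$. If $A(\lambda)$ is smooth, it is even $C^\infty$ close to the original family, jointly in the point and the parameter. Its members with $\lambda\ne0$ lie outside $\cU^0$, so they are not conjugate to any $\alpha_B$.

The singular values of $\Ad(e^{tU})$ are comparable to $1+t^2$, $1$ and $(1+t^2)^{-1}$. So every nontrivial element $\varphi$ of the member with $\lambda=0$ satisfies $\|\wedge^2D\varphi^n\|\asymp n^4$. For an action by a rectangular lattice, an element lying on an axis satisfies $\|\wedge^2D\varphi^n\|\asymp n^2$. These actions are therefore not $C^1$ conjugate, even up to an automorphism of $\Z^2$. \qed

\end{document}
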